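\documentclass[final,5p,10pt,times,twocolumn]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}

\title{On the Topological Index of the Butterfly Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the supersymmetric theory of stochastic dynamics (STS), chaos is the spontaneous breakdown of topological supersymmetry (TS). It was recently argued, and checked for the leading terms, that the generating functional of a background $\mathfrak{gl}(1|1)$ field is supersymmetry-exact, and this was proposed as the topological origin of the butterfly effect (BE). We prove this exactness to all orders. It follows from supergauge invariance alone, so it cannot distinguish chaotic models from regular ones. We then find topological invariants that do force the BE. For a Langevin equation on a homology $S^1\times S^{n-1}$, driven by work $W$ per cycle at temperature $\Theta$, the number of growing doublets equals, modulo two, the number of roots of the Alexander polynomial in $(1,e^{W/\Theta})$, whatever the metric and the potential. In three dimensions, eigenvalues pass through zero exactly when $e^{W/\Theta}$ is a root. This proves the existence of noise-induced chaos, at arbitrarily weak noise, in models whose deterministic trajectories all converge to fixed points. On any closed oriented phase space, a root $s$ with $1<|s|<e^{W/\Theta}$ breaks TS on all large cyclic covers, and this threshold is sharp. For general flows with a cross-section, the roots bound the pressure on such covers from below, with no assumption of hyperbolicity.
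\end{abstract}
\begin{keyword}
Supersymmetry \sep Symmetry Breaking \sep Chaos \sep Alexander Polynomial \sep Kinematic Dynamo
\end{keyword}
\end{frontmatter}

\section{Introduction}
A chaotic system amplifies small differences between its initial conditions, a property known as the butterfly effect (BE). In the supersymmetric theory of stochastic dynamics (STS, see Refs.~\cite{OvcEntropy,OvcDiVentra} and Refs. therein), which grew out of the Parisi-Sourlas construction \cite{ParSour}, these differences are described by differential forms on the phase space. For any stochastic differential equation (SDE), the noise-averaged evolution of forms commutes with the exterior derivative. This is the topological supersymmetry (TS), and the BE is the exponential growth that accompanies its spontaneous breakdown.

In what sense is the BE itself topological? Ovchinnikov \cite{Source} approached this question by coupling the effective theory of the broken phase to a background $\mathfrak{gl}(1|1)$ field. He argued that the generating functional of this field is exact with respect to a TS of its own, verified this for the Yang-Mills and Chern-Simons terms, and proposed Wilson loops as possible invariants of the BE. Exactness in higher orders and the status of the Wilson loops were left open. No invariant was shown to decide whether a given SDE is chaotic.

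Much of what is rigorously known about TS breaking comes from the kinematic dynamo, which is a special case of STS \cite{Torsten}. The cat-map flow of Ref.~\cite{AZRS} is exactly solvable. Growth that persists as the diffusivity vanishes has recently been proved for an open family of smooth flows on the three-torus \cite{CZSV} and for generic volume-preserving Anosov flows in three dimensions \cite{BEP}. Both proofs start from a deterministic instability and show that it survives weak noise. Topology is also known to bound from below the number of stationary forms \cite{Arnold82}, the growth rate of discrete-time dynamos on surfaces \cite{ArnoldKhesin}, and the entropy of maps \cite{Manning,Fried}. These bounds do not give growing states of an SDE, because a flow acts trivially on cohomology and because averaging over noise allows stretched differentials to cancel. As for noise-induced chaos, the evidence that we know of is numerical or based on instanton approximations \cite{Source,OvcDiVentra}.

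Here, we settle the two questions left open in Ref.~\cite{Source} and then show that the topology of the phase space can force the BE at finite noise. Our main result is an index formula, Eq.~(\ref{Index}), which counts the growing doublets of a driven Langevin model, modulo two, by the roots of the Alexander polynomial. It is accompanied by a sharp threshold for TS breaking, Eq.~(\ref{Threshold}), and by a lower bound on the pressure for SDEs of general form, Eq.~(\ref{Bound}). To our knowledge, these three results are new.

Sec.~\ref{Sec:STS} collects the necessary elements of STS. Sec.~\ref{Sec:G} treats the generating functional to all orders. In Sec.~\ref{Sec:Winding}, we introduce a background field coupled to the winding of trajectories. The index formula is derived in Sec.~\ref{Sec:Index}, and the threshold and the pressure bound in Sec.~\ref{Sec:Pressure}. Their sharpness is shown in \ref{App}.

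\section{Stochastic Evolution and Its Supersymmetry}
\label{Sec:STS}
\subsection{Evolution Operator}
Let the phase space $X$ be a closed, connected, oriented Riemannian manifold of dimension $n$. We consider the Stratonovich SDE
\begin{equation}
\partial_t\varphi=f(\varphi)+(2\Theta)^{1/2}g_a(\varphi)\xi^a(t),\label{SDE}
\end{equation}
where $\xi^a$ are independent Gaussian white noises, $\Theta>0$, all vector fields are smooth, and the $g_a$ span every tangent space. Let $\Phi_t$ be its random flow. The noise average of $(\Phi_t^{-1})^*$ on the space of forms $\Omega=\oplus_k\Omega^k$ is $e^{-t\hat H}$, where the stochastic evolution operator (SEO) is \cite{OvcEntropy,Kunita}
\begin{equation}
\hat H=L_f-\Theta L_{g_a}L_{g_a}=[d,\bar Q],\quad \bar Q=\iota_f-\Theta\,\iota_{g_a}L_{g_a}.\label{SEO}
\end{equation}
Here $\iota$ is interior multiplication, $L_f=[d,\iota_f]$ is the Lie derivative, and brackets are graded.

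The SEO is elliptic with a positive scalar principal symbol. Its spectrum is therefore discrete, with smooth finite-dimensional generalized eigenspaces, and lies inside a parabola opening to the right, locally uniformly in the parameters used below. We use analytic perturbation theory for such operators \cite{Kato} freely. Eigenvalues are always counted with algebraic multiplicity.

\subsection{TS Breaking and the Butterfly Effect}
\label{Sec:BE}
Spectral projectors of $\hat H$ commute with $d$. On the spectral complement of the zero eigenvalue, a closed form $\psi$ is exact, since $\hat H\psi=d\bar Q\psi$ and $\hat H^{-1}$ commutes with $d$. Hence all the cohomology sits at eigenvalue zero. Moreover, $d$ identifies forms modulo closed forms with exact forms. The spectrum thus consists of zero-eigenvalue singlets, counted by the Betti numbers, and of doublets, one for each eigenvalue $E$ of $\hat H$ on exact forms. We write
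\begin{equation}
\Lambda=-\min\,\mathrm{Re}\,\mathrm{spec}\,\hat H,\quad
\nu=\#\{\text{doublets with }\mathrm{Re}\,E<0\}.
\end{equation}
The number $\Lambda\ge0$ is the pressure. TS is spontaneously broken when $\Lambda>0$ or, equivalently, $\nu>0$.

This has a direct meaning for trajectories. Write a fastest growing eigenform as $\psi=\iota_Y\mathrm{vol}$, with $Y$ a multivector field. By a change of variables, the $L^1$ norm of $(\Phi_t^{-1})^*\psi$ is $\int|D\Phi_tY|$. The norm of an average does not exceed the average of the norm, so
\begin{equation}
\Big\langle\int_X|D\Phi_tY|\Big\rangle\ \ge\ e^{\Lambda t}\int_X|Y|.\label{Stretch}
\end{equation}
For $n=3$, the growing doublets have degrees $(1,2)$, because functions and densities evolve by Markov semigroups. We can then take $Y$ to be a vector field, and Eq.~(\ref{Stretch}) says that the mean separation of infinitesimally close trajectories grows exponentially.\footnote{As in Ref.~\cite{Source}, the BE is understood here as a property of the noise-averaged evolution. We make no claim about the sign of the almost-sure Lyapunov exponent.}

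\subsection{Driven Langevin Models}
\label{Sec:Langevin}
Let $\theta$ be a closed one-form whose periods generate $\mathbb Z$. We call Eq.~(\ref{SDE}) a \emph{driven Langevin model} if two conditions hold. First, $f$ is dual to the one-form $W\theta-dU$. Here $U$ is an arbitrary potential and $W>0$ is the work done by the drive per unit winding, as in a tilted washboard. Second, the noise is the covariant version of additive noise: $g_a\otimes g_a$ is the inverse metric and $g_a\otimes\nabla g_a=0$. For every metric, the gradients of the coordinate functions of an isometric embedding in Euclidean space have these properties \cite{ELL}.

The difference $L_{g_a}-\nabla_{g_a}$ is algebraic and linear in $\nabla g_a$, so that $\iota_{g_a}L_{g_a}=\iota_{g_a}\nabla_{g_a}=-d^\dagger$. We absorb the potential by replacing $\theta$ with $\theta-dU/W$, which has the same periods. With $v$ the vector field dual to $\theta$,
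\begin{equation}
\hat H=\Theta[d,\delta_\kappa],\quad \delta_\kappa=d^\dagger+\kappa\,\iota_v,\quad \kappa=W/\Theta.\label{Langevin}
\end{equation}
In terms of the Hodge star, on $k$-forms,
\begin{equation}
\delta_\kappa=(-1)^k\star^{-1}(d-\kappa\,\theta\wedge)\,\star.\label{Star}
\end{equation}
Thus $\delta_\kappa^2=0$, and $\hat Q^+=d$ and $\hat Q^-=\Theta\delta_\kappa$ are the supercharges of $\mathfrak{gl}(1|1)$, as expected for a closed force (see, \emph{e.g.}, Ref.~\cite{SW}). Unlike the cohomology of $\hat Q^+$, that of $\hat Q^-$ depends on the drive. This is the source of the index formula.

\section{Generating Functional of the Supergauge Field}
\label{Sec:G}
The background field of Ref.~\cite{Source} is a $\mathfrak{gl}(1|1)$-valued one-form on the basespace, with even components $A^n,A^h$ and odd components $A^\pm$. Its TS is
\begin{equation}
\mathcal Q_A=\int\Big(A^n_\mu\frac{\delta}{\delta A^+_\mu}+A^-_\mu\frac{\delta}{\delta A^h_\mu}\Big).
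\end{equation}
This operator generates the constant supergauge transformation along $\hat Q^+$. A supergauge invariant functional $G$ therefore obeys $\mathcal Q_AG=0$.

The four components form two doublets, so the standard doublet lemma of BRST theory \cite{PiguetSorella} applies. Define
\begin{equation}
\mathcal R=\int\Big(A^+_\mu\frac{\delta}{\delta A^n_\mu}+A^h_\mu\frac{\delta}{\delta A^-_\mu}\Big).
\end{equation}
The derivation $[\mathcal Q_A,\mathcal R]$ maps each component of $A$ to itself, so it generates the rescaling $A\to uA$. Integrating $u\,\partial_uG(uA)=(\mathcal Q_A\mathcal RG)(uA)$ over $u$ gives
\begin{equation}
G(A)=G(0)+\mathcal Q_A\,\omega(A),\quad
\omega(A)=\int_0^1\frac{du}{u}\,(\mathcal RG)(uA).\label{AllOrders}
\end{equation}
The integral converges because $\mathcal RG$ vanishes at $A=0$. Eq.~(\ref{AllOrders}) holds for every smooth invariant functional, and term by term for every invariant power series. Given the supergauge invariance on which Ref.~\cite{Source} is built, it proves the exactness proposed there, both for the generating functional and for any invariant bulk action of the supergauge field.

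Eq.~(\ref{AllOrders}) also applies to a Wilson loop. Its value at $A=0$ is the superdimension of the representation, which vanishes for doublets. These Wilson loops are therefore $\mathcal Q_A$-exact.\footnote{As in the definition used in Ref.~\cite{Source}, $\omega$ is not required to be supergauge invariant. An invariant $\omega$ would give $\mathcal Q_A\omega=0$.} In fact, the only $\mathcal Q_A$-cohomology classes are the constants.

The derivation never refers to the spectrum of the SEO, so exactness holds equally for chaotic and regular models. An invariant that detects the BE has to come from a different coupling.

\section{Winding Background and Alexander Polynomial}
\label{Sec:Winding}
\subsection{Flat Background on the Phase Space}
Let us weight each trajectory of Eq.~(\ref{SDE}) by $\exp(-z\int\theta)$, with $z=x+iy$ complex. On the infinite cyclic cover $\tilde X$, where $\theta=d\tau$, this conjugates all operators by $e^{z\tau}$. On $X$, it replaces $d$ with the Witten-Novikov differential \cite{Witten,Novikov},
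\begin{equation}
d_z=d+z\,\theta\wedge,
\end{equation}
and $L_f$ with $L_f+z\theta(f)$, and similarly for $L_{g_a}$. The resulting SEO $\hat H_z$ is $d_z$-exact. We set $\Lambda(z)=-\min\mathrm{Re}\,\mathrm{spec}\,\hat H_z$. Since $e^{2\pi i\tau}$ is a function on $X$, the operators $\hat H_z$ and $\hat H_{z+2\pi i}$ are unitarily equivalent.

Imaginary $z$ describes the original SDE on a cover. Let $X_m$ be the $m$-fold cyclic cover, on which $\tau$ is defined modulo $m$. A form on $X_m$ is a sum of terms $e^{iy\tau}\psi$, with $\psi$ a form on $X$ and $y\in2\pi\mathbb Z/m$. The pressure of the lifted SDE is thus
\begin{equation}
\Lambda(X_m)=\max_{y\in2\pi\mathbb Z/m}\Lambda(iy).\label{Covers}
\end{equation}
Lifting does not change $D\Phi_t$. By Eq.~(\ref{Stretch}), TS breaking on a finite cover therefore implies exponential mean stretching on $X$.

\subsection{Supersymmetric States}
\label{Sec:Alexander}
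The deck transformation $s$ makes $H_k(\tilde X;\mathbb R)$ a finitely generated module over $\mathbb R[s,s^{-1}]$. Let $\Delta_k(s)$ be the characteristic polynomial of $s$ on its torsion submodule. By the Alexander polynomial we mean
\begin{equation}
\Delta(s)=\prod\nolimits_k\Delta_k(s).
\end{equation}
It depends only on $X$ and the class of $\theta$. If $X$ fibers over the circle, with $\theta$ the class of the fibration, $\Delta$ is the characteristic polynomial of the monodromy on the homology of the fiber. If $X$ is obtained by zero surgery on a knot, $\Delta$ is $(s-1)^2$ times the Alexander polynomial of the knot, up to normalization.

We need two classical facts \cite{Milnor,Turaev}. By Poincar\'e duality, the roots of $\Delta$, with multiplicities, are symmetric under $s\to1/s$. By the universal coefficient theorem, the total dimension $b(z)$ of the cohomology of $d_z$ has a constant value $b_*$ if $\Delta(e^z)\neq0$, and is larger if $\Delta(e^z)=0$.

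Let $n_0(z)$ be the multiplicity of the zero eigenvalue of $\hat H_z$. The argument of Sec.~\ref{Sec:BE} applies to $d_z$ and gives
\begin{equation}
n_0(z)\ge b(z)>b_*\quad\text{whenever}\quad\Delta(e^z)=0.\label{Pinned}
\end{equation}
These zero modes exist for every SDE on $X$.

\section{Index of the Butterfly Effect}
\label{Sec:Index}
\subsection{The Index Formula}
In this section, $n\ge3$ and $X$ has the Betti numbers of $S^1\times S^{n-1}$. For $n=3$, this just means $b_1=1$. The SEO then has four singlets. We call $\kappa$ \emph{regular} if the zero eigenvalue of the SEO (\ref{Langevin}) has multiplicity exactly four. Our main result concerns $X$ itself, with no background field and no cover.

\emph{For every driven Langevin model on $X$ with regular $\kappa=W/\Theta$,}
\begin{equation}
\nu\ \equiv\ \#\{\text{real roots of }\Delta\text{ in }(1,e^{\kappa})\}\pmod 2,\label{Index}
\end{equation}
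\emph{where roots are counted with multiplicity. For a fixed metric and $\theta$ in Eq.~(\ref{Langevin}), the non-regular values of $\kappa$ are isolated. For $n=3$, and for every metric and potential,}
\begin{equation}
\kappa>0\text{ is non-regular}\iff\Delta(e^\kappa)=0.\label{Critical}
\end{equation}

Non-real eigenvalues come in conjugate pairs. An odd count in Eq.~(\ref{Index}) therefore implies a real negative eigenvalue, and TS is spontaneously broken. An even count does not exclude breaking.

For example, zero surgery on the figure-eight knot has the factor $s^2-3s+1$ in $\Delta$. Every driven Langevin model on this manifold has broken TS when
\begin{equation}
W/\Theta>\log\frac{3+\sqrt5}{2}.\label{FigureEight}
\end{equation}
For the stevedore knot, the factor is $(2s-1)(s-2)$, and the condition is $W/\Theta>\log2$. The latter manifold does not fiber over the circle, so no return map is involved.

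\subsection{Reduction to Determinants}
To derive Eqs.~(\ref{Index}) and (\ref{Critical}), we drop the overall factor $\Theta$, fix the metric and $\theta$, and vary $\kappa$. Let $\mathcal B^k=d\Omega^{k-1}$. The SEO restricts to the operators
\begin{equation}
K_k(\kappa)=d\delta_\kappa:\ \mathcal B^k\to\mathcal B^k,\qquad k=1,\dots,n.
\end{equation}
The number $\nu$ counts their eigenvalues with negative real part, and $\kappa$ is regular exactly when all of them are invertible. At $\kappa=0$, they are restrictions of the Hodge Laplacian and are strictly positive. Hence $\nu=0$ for small $\kappa$, and by the analytic Fredholm theorem the non-regular values have no finite accumulation point.

Fix $\kappa_0>0$. Choose a contour, symmetric under complex conjugation, that avoids the spectrum and encloses all eigenvalues with $\mathrm{Re}\,E\le0$ for $\kappa$ near $\kappa_0$. On the corresponding spectral subspace, $K_k$ is represented by a finite real matrix $\mathsf K_k(\kappa)$, analytic in $\kappa$. A conjugate pair contributes a positive factor to its determinant and an even number to $\nu$. For regular $\kappa$ near $\kappa_0$, it follows that
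\begin{equation}
(-1)^\nu=\mathrm{sign}\prod\nolimits_k\det\mathsf K_k(\kappa).
\end{equation}
Let $\ell_k<\infty$ be the order of vanishing of $\det\mathsf K_k$ at $\kappa_0$. The parity of $\nu$ changes across $\kappa_0$ by $\sum_k\ell_k$. Eq.~(\ref{Index}) will follow once we show that
\begin{equation}
\sum\nolimits_k\ell_k\equiv\text{multiplicity of }e^{\kappa_0}\text{ in }\Delta\pmod2.\label{Jump}
\end{equation}

\subsection{The Stationary Current}
We first treat the lowest and highest degrees. For a top form, $\delta_\kappa(\rho\,\mathrm{vol})=\iota_J\mathrm{vol}$, where $J=\kappa\rho v-\nabla\rho$. Thus $d\delta_\kappa$ is the Fokker-Planck operator. As for any elliptic diffusion on a closed connected manifold, its kernel is spanned by a positive density $\rho_\kappa$, and its range is $\mathcal B^n$. The corresponding current $J_\kappa$ is divergence-free, so that
\begin{equation}
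\int\frac{|J_\kappa|^2}{\rho_\kappa}=\int J_\kappa\cdot(\kappa v-\nabla\log\rho_\kappa)=\kappa\int\theta(J_\kappa).
\end{equation}
If $J_\kappa$ vanished, $\kappa\theta=d\log\rho_\kappa$ would be exact. Therefore
\begin{equation}
\int\theta(J_\kappa)\ne0\quad\text{for real }\kappa\ne0.\label{Current}
\end{equation}
This has two consequences for $\kappa\neq0$.

(i) \emph{The map $\Omega^n\to\Omega^{n-1}/\mathcal B^{n-1}$ induced by $\delta_\kappa$ is bijective.} Since $b_{n-1}=1$, the map $\psi\mapsto(d\psi,\int\theta\wedge\psi)$ identifies the target with $\mathcal B^n\oplus\mathbb R$. The first component of our map is then the Fokker-Planck operator, which is onto. By Eq.~(\ref{Current}), the second component is nonzero on its one-dimensional kernel.

(ii) \emph{$\delta_\kappa$ maps the closed one-forms bijectively onto $\Omega^0$.} For any one-form $\eta$, integration by parts gives
\begin{equation}
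\int\rho_{-\kappa}\,\delta_\kappa\eta=-\int\eta(J_{-\kappa}).\label{Parts}
\end{equation}
On functions, $\delta_\kappa d$ is the adjoint of the Fokker-Planck operator with the reversed drive. Its kernel consists of the constants, and its range consists of the functions with zero $\rho_{-\kappa}$-mean. By Eqs.~(\ref{Current}) and (\ref{Parts}), $\delta_\kappa\theta$ has nonzero mean. Since the closed one-forms are $\mathcal B^1\oplus\mathbb R\theta$, the claim follows.

The same facts show that $\ell_1=\ell_n=0$. Indeed, $\rho_\kappa\mathrm{vol}$ is not exact, so $K_n$ has no kernel. If $K_1du=0$, then $\delta_\kappa du$ is a constant with zero mean, so that $du=0$.

\subsection{Homology of the Second Supercharge}
It remains to relate the other $\ell_k$ to topology. The argument is an operator version of the computation of Reidemeister torsion from minors \cite{Turaev}.\footnote{Torsion for non-self-adjoint Laplacians built from two differentials was introduced by Cappell and Miller \cite{CM}. We need only orders of vanishing, so no regularized determinants appear.} Define subspaces $\Sigma^k\subset\Omega^k$ by
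\begin{equation}
\begin{gathered}
\Sigma^0=0,\qquad\Sigma^1=\mathcal B^1\oplus\mathbb R\theta,\qquad\Sigma^n=\Omega^n,\\
\Sigma^k=\mathcal B^k\quad(2\le k\le n-1).
\end{gathered}
\end{equation}
We now pass to formal power series in $\epsilon=\kappa-\kappa_0$, marked by the subscript $\epsilon$, and write $\delta=\delta_{\kappa_0}+\epsilon\,\iota_v$. This differential induces maps
\begin{equation}
T_k:\ \Sigma^k_\epsilon\to\Omega^{k-1}_\epsilon/\Sigma^{k-1}_\epsilon,\qquad k=1,\dots,n.
\end{equation}

\emph{Each $T_k$ is injective, and its cokernel has real dimension $\ell_k$.} For $k=1$ and $k=n$, the term of order $\epsilon^0$ is bijective by (ii) and (i), so $T_k$ is bijective. For the other $k$, $\Sigma^{k-1}$ is the space of all closed $(k-1)$-forms. The operator $d$ then identifies the target with $\mathcal B^k_\epsilon$, and $T_k$ with $K_k(\kappa_0+\epsilon)$. The Taylor series of the spectral projector splits this map into an invertible part and the matrix $\mathsf K_k(\kappa_0+\epsilon)$. The Smith normal form of this matrix over $\mathbb R[[\epsilon]]$ is diagonal, with entries $\epsilon^{j}$ whose exponents add up to $\ell_k$. This proves the claim.

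Consider next the subcomplex
\begin{equation}
D^k=\Sigma^k_\epsilon+\delta\Sigma^{k+1}_\epsilon\ \subset\ \Omega^k_\epsilon .
\end{equation}
It has no homology. Indeed, if $\psi+\delta\psi'$ is a cycle, with $\psi\in\Sigma^k_\epsilon$ and $\psi'\in\Sigma^{k+1}_\epsilon$, then $\delta\psi=0$. Injectivity of $T_k$ gives $\psi=0$, so the cycle is a boundary in $D$. Hence $(\Omega_\epsilon,\delta)$ has the same homology as the quotient complex, whose terms are
\begin{equation}
\Omega^k_\epsilon/D^k=\mathrm{coker}\,T_{k+1}\quad(k<n),\qquad\Omega^n_\epsilon/D^n=0.
\end{equation}
This complex is finite-dimensional, and its Euler characteristic gives
\begin{equation}
\sum\nolimits_k(-1)^k\dim H_k(\Omega_\epsilon,\delta)=\sum\nolimits_k(-1)^k\ell_{k+1}.\label{Euler}
\end{equation}

The left-hand side is topological. By Eq.~(\ref{Star}), the Hodge star turns $(\Omega_\epsilon,\delta)$ into the de Rham complex of the local system with fiber $\mathbb R[[\epsilon]]$ and holonomy $s=e^{\pm(\kappa_0+\epsilon)}$. The sign is a matter of convention. The de Rham theorem and Poincar\'e duality identify $H_k(\Omega_\epsilon,\delta)$ with the $k$-th homology of $X$ with these coefficients. Since $\mathbb R[[\epsilon]]$ is torsion-free, and hence flat, over $\mathbb R[s,s^{-1}]$,
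\begin{equation}
H_k(\Omega_\epsilon,\delta)=H_k(\tilde X;\mathbb R)\otimes_{\mathbb R[s,s^{-1}]}\mathbb R[[\epsilon]].
\end{equation}
This space is finite-dimensional, so $H_k(\tilde X;\mathbb R)$ has no free part. A summand $\mathbb R[s,s^{-1}]/(p)$ contributes the order of vanishing of $p$ at $e^{\pm\kappa_0}$. Thus $\dim H_k(\Omega_\epsilon,\delta)$ is the multiplicity of $e^{\pm\kappa_0}$ in $\Delta_k$. Reducing Eq.~(\ref{Euler}) modulo two and using the symmetry of the roots of $\Delta$, we obtain Eq.~(\ref{Jump}), and with it Eq.~(\ref{Index}).

For $n=3$, the quotient complex has only one term, $\mathrm{coker}\,T_2$. Then $\ell_2$ is equal to the multiplicity of $e^{\kappa_0}$ in $\Delta$, and not merely congruent to it. This proves Eq.~(\ref{Critical}).

\subsection{Noise-induced Chaos}
Because Eq.~(\ref{Index}) does not involve the potential, it applies when the deterministic motion is completely pinned. Let $X$ be the manifold of Eq.~(\ref{FigureEight}), and let $U$ be any Morse function. Closed forms are locally exact, so we can choose $\theta$ to vanish near the critical points of $U$. For $f$ dual to $W\theta-dU$, the rate of change of $U$ along a deterministic trajectory is
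\begin{equation}
dU(f)=-|\nabla U|^2+W\theta(\nabla U).
\end{equation}
For sufficiently small $W>0$, this is negative everywhere except at the critical points. Every deterministic trajectory then converges to a hyperbolic fixed point. Nevertheless, by Eq.~(\ref{FigureEight}), \emph{TS is spontaneously broken at every temperature}
\begin{equation}
0<\Theta<W\Big/\log\frac{3+\sqrt5}{2}.
\end{equation}

This establishes noise-induced chaos without an instanton approximation. It also corrects the expectation that weak noise cannot break TS in a stable Morse-Smale flow, so that this phase must shrink to the edge of deterministic chaos as $\Theta\to0$ \cite{Source,OvcDiVentra,OvcIto}. If the gradient flow of $U$ is Morse-Smale, so is the flow of $f$ for small $W$ \cite{PalisSmale}, and yet the broken phase extends down to $\Theta=0^+$. The index fixes only the sign of the pressure, which may tend to zero in this limit.

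\section{Topological Bounds on the Pressure}
\label{Sec:Pressure}
We now allow arbitrary Betti numbers and complex roots. Suppose that $\Delta$ has roots off the unit circle, and let $\mu_-$ and $\mu_+$ be the smallest and the largest positive values of $\log|s|$ among its roots.

\subsection{Convexity}
The zero modes (\ref{Pinned}) lie at $\mathrm{Re}\,z\neq0$, whereas the physical backgrounds have $\mathrm{Re}\,z=0$. The two are connected by the function
\begin{equation}
\lambda(x)=\max_y\Lambda(x+iy),
\end{equation}
which is convex. This is an instance of the subharmonicity of the spectral radius \cite{Vesentini}, and it can be seen directly. The compact operator $e^{-t\hat H_z}$ is entire in $z$, and its norm is periodic in $y$. By Hadamard's three-lines theorem, $\max_y t^{-1}\log\|e^{-t\hat H_{x+iy}}\|$ is convex in $x$. Along $t=2^j$, the continuous functions $t^{-1}\log\|e^{-t\hat H_z}\|$ decrease to $\Lambda(z)$. Their maxima over the compact circle of $y$ therefore decrease to $\lambda(x)$, which inherits the convexity.

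Isolated eigenvalues depend continuously on $y$, so Eq.~(\ref{Covers}) gives
\begin{equation}
\lim_{m\to\infty}\Lambda(X_m)=\lambda(0).\label{Limit}
\end{equation}

\subsection{The Universal Threshold}
\emph{For every driven Langevin model on $X$,}
\begin{equation}
W/\Theta>\mu_-\ \Longrightarrow\ \Lambda(X_m)>0\ \text{ for all large }m.\label{Threshold}
\end{equation}

To see this, we conjugate Eq.~(\ref{Langevin}) by $e^{z\tau}$ and find
\begin{equation}
\hat H_z=\Theta[d_z,\delta_{\kappa-z}],\qquad\hat H_z^\dagger=\hat H_{\kappa-\bar z}.\label{GC}
\end{equation}
The second relation is the Gallavotti-Cohen symmetry \cite{Kurchan,LebowitzSpohn}, here for forms of all degrees. On the line $\mathrm{Re}\,z=\kappa/2$, we have $\hat H_z=\Theta[d_z,d_z^\dagger]\ge0$. Consequently,
\begin{equation}
\lambda(\kappa-x)=\lambda(x),\qquad\lambda(\kappa/2)\le0.\label{Mid}
\end{equation}
On the same line, Hodge theory gives $n_0(z)=b(z)$, which equals $b_*$ except at isolated points. Near any point of $\mathbb C$, the small eigenvalues of $\hat H_z$ are the roots of a polynomial with holomorphic coefficients, so $n_0(z)$ is constant outside a discrete subset of $\mathbb C$. This constant must be $b_*$.

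Now choose $z_0$ with $\Delta(e^{z_0})=0$ and $\mathrm{Re}\,z_0=\mu_-\in(0,\kappa)$. Let $E_j(z)$ be the $n_0(z_0)$ eigenvalues that tend to zero as $z\to z_0$. By Eq.~(\ref{Pinned}), they do not all vanish identically. The sums $p_1=\sum_jE_j$ and $p_2=\sum_jE_j^2$ are holomorphic and vanish at $z_0$.

Suppose that all $\mathrm{Re}\,E_j\ge0$ in a disc around $z_0$. The harmonic function $\mathrm{Re}\,p_1$ then has an interior minimum and vanishes identically, so all $E_j$ are imaginary. It follows that $p_2=-\sum_j|E_j|^2$ is real and holomorphic, and hence zero. This is a contradiction.

Therefore $\lambda(x_1)>0$ for some $x_1\in(0,\kappa)$. By Eq.~(\ref{Mid}), we may take $x_1<\kappa/2$. Convexity on $[0,\kappa/2]$ gives $\lambda(0)>0$, and Eq.~(\ref{Limit}) completes the derivation.

The threshold cannot be lowered in general. In the model of \ref{App}, TS is unbroken on every $X_m$ when $W/\Theta\le\mu_-$.

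\subsection{SDEs of General Form}
Finally, let $f$ and $g_a$ in Eq.~(\ref{SDE}) be arbitrary, except that the deterministic flow always advances in $\theta$,
\begin{equation}
\theta(f)\ge c>0.
\end{equation}
Such a $\theta$ exists for any flow with a global cross-section. For a vector field $w$, the Hermitian part $S_w=(L_w+L_w^\dagger)/2$ is an operator of order zero, linear in $\nabla w$. Choose constants $\sigma,\gamma,\beta\ge0$ such that
\begin{equation}
\|S_f\|\le\sigma,\quad\Big\|\sum\nolimits_aS_{g_a}^2\Big\|\le\gamma^2,\quad\sum\nolimits_a\theta(g_a)^2\le\beta^2,
\end{equation}
and set $u(x)=\sigma-cx+\Theta(\gamma+\beta x)^2$. \emph{Then $u(\mu_+)\ge0$ and, for every $\Theta>0$,}
\begin{equation}
\begin{split}
\lim_{m\to\infty}\Lambda(X_m)\ge\mu_+\Big[c&-2\beta\sqrt{\Theta\,u(\mu_+)}\\
&-2\Theta\beta(\gamma+\beta\mu_+)\Big].
\end{split}\label{Bound}
\end{equation}
The right-hand side is $c\mu_+-O(\Theta^{1/2})$ at weak noise. The leading term is attained in \ref{App}.

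Here an energy estimate takes the place of Eq.~(\ref{Mid}). Let $R_a$ be the anti-Hermitian part of $L_{g_a}+z\theta(g_a)$. The Hermitian part of $\hat H_z$ is
\begin{equation}
S_f+x\theta(f)+\Theta\sum\nolimits_a\Big[R_a^\dagger R_a-\big(S_{g_a}+x\theta(g_a)\big)^2\Big].
\end{equation}
Dropping $R_a^\dagger R_a\ge0$ and using the triangle inequality, we find $\lambda(x)\le u(x)$ for $x\ge0$. On the other hand, the zero modes (\ref{Pinned}) give $\lambda(\mu_+)\ge0$. In particular, $u(\mu_+)\ge0$. For any $h>0$, convexity at the points $0<\mu_+<\mu_++h$ now yields
\begin{equation}
\lambda(0)\ge-\frac{\mu_+}{h}u(\mu_++h)
=-\mu_+\Big[\frac{u(\mu_+)}{h}+u'(\mu_+)+\Theta\beta^2h\Big].
\end{equation}
Taking the supremum over $h$ gives Eq.~(\ref{Bound}). We note two applications.

\emph{Three-dimensional flows.} Liu proved that an orientation-preserving automorphism of a compact orientable surface with positive mapping-class entropy has a lift to a finite cover with an eigenvalue on $H_1$ outside the unit circle \cite{Liu}. Let $X$ be the mapping torus of such an automorphism of a closed surface, for instance a pseudo-Anosov one. The mapping torus of the lift is a finite cover of $X$ with $\mu_+>0$, to which Eq.~(\ref{Bound}) applies. Hence \emph{every} flow transverse to the fibers, with any sufficiently weak elliptic noise, has broken TS on a finite cover, and the pressure stays bounded away from zero as $\Theta\to0$. Unlike in Ref.~\cite{BEP}, the flow need not be hyperbolic, generic, or volume-preserving. The cover may depend on $\Theta$, however, so this does not give a fast dynamo on $X$ itself.

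\emph{Spatially extended models.} Place a copy of $X$ at each of $V$ lattice sites, with independent noises. Let the drift $f_i$ at site $i$ depend on a bounded number of sites, with uniformly bounded first derivatives, and let $\theta_i(f_i)\ge c$. We use the one-form $\sum_i\theta_i$ on $X^V$. By the K\"unneth formula, its twisted cohomology is nonzero whenever that of $X$ is, so again $\lambda(\mu_+)\ge0$. The constants $c,\sigma,\beta^2,\gamma^2$ can all be taken proportional to $V$, and so is the right-hand side of Eq.~(\ref{Bound}). Below a temperature independent of $V$, the pressure on large cyclic covers is therefore at least a positive constant times $V$. The coupling between the sites need not be weak.

\section{Conclusion}
The exactness of the $\mathfrak{gl}(1|1)$ generating functional holds to all orders, but it follows from supergauge invariance and carries no information about the phase. The topological content of the BE found here lies in the twisted cohomology of the two supercharges. For driven Langevin models, it fixes the parity of the number of growing doublets on a homology $S^1\times S^{n-1}$, locates all zero crossings when $n=3$, and gives a sharp threshold for TS breaking on cyclic covers. For general flows with a cross-section, it bounds the pressure from below.

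Our results require a finite-dimensional phase space whose Alexander polynomial has roots off the unit circle. They do not force the BE on a torus or on $\mathbb R^n$, and they make no statement about holography. It is suggestive, however, that Wilson loops in $\mathfrak{gl}(1|1)$ Chern-Simons theory, once their vanishing overall normalization is removed, compute the Alexander polynomial \cite{RS}. Whether Eq.~(\ref{Index}) can be recovered from the dual theory proposed in Ref.~\cite{Source} remains an open question.

\appendix

\section{The Cat Map and Sharpness of the Bounds}
\label{App}
We use the model of Ref.~\cite{AZRS}, where its growing mode was found. What we need in addition is the stability of all degrees, on all cyclic covers, below the threshold.

Take a matrix in $SL(2,\mathbb Z)$ with eigenvalues $e^{\pm\mu}$, $\mu>0$, and let $\zeta_1,\zeta_2$ be coordinates along its eigendirections on $\mathbb T^2$. Let $X$ be the quotient of $\mathbb T^2\times\mathbb R$ by $(\zeta_1,\zeta_2,\tau)\to(e^{\mu}\zeta_1,e^{-\mu}\zeta_2,\tau+1)$, with the orthonormal coframe
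\begin{equation}
\eta_1=e^{-\mu\tau}d\zeta_1,\quad\eta_2=e^{\mu\tau}d\zeta_2,\quad\theta=d\tau.
\end{equation}
We take the driven Langevin model with $U=0$, so that $f=W\partial_\tau$. The roots of $\Delta$ are $1,1,e^{\pm\mu}$. Hence $\mu_\pm=\mu$, and $c=W$.

The forms that are constant along $\mathbb T^2$ split into orthogonal blocks spanned by $\psi=e^{2\pi ij\tau}\eta$ and $\theta\wedge\psi$. Here $j\in\mathbb Z$, and $\eta$ is one of $1,\eta_1,\eta_2,\eta_1\wedge\eta_2$, for which $d\eta=w\,\theta\wedge\eta$ with $w=0,-\mu,\mu,0$. By Eq.~(\ref{GC}), the eigenvalue of a block is
\begin{equation}
E=\Theta\,(z+w+2\pi ij)(\kappa-z+w-2\pi ij).
\end{equation}
At $z=iy$, its real part is $\Theta[w(\kappa+w)+(y+2\pi j)^2]$.

On the orthogonal complement, the monodromy permutes the nonzero Fourier modes of $\mathbb T^2$ in infinite orbits. A form in one orbit is determined by the coefficient of a single mode, as a function of $\tau$ on the whole real line. Multiplying this coefficient by $e^{iy\tau}$ is unitary and conjugates $\hat H_z$ to $\hat H_{z+iy}$ for every real $y$. The set of $z$ at which a given $E$ is an eigenvalue in this sector is either discrete or all of $\mathbb C$. Being invariant under imaginary shifts, it is either empty or all of $\mathbb C$. The spectrum of this sector thus equals its spectrum at $z=\kappa/2$, which is non-negative.

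Consequently, for every $m$,
\begin{equation}
\Lambda(X_m)=\max\{0,\ W\mu-\Theta\mu^2\}.
\end{equation}
TS is broken exactly when $W/\Theta>\mu$, so Eq.~(\ref{Threshold}) is sharp. The pressure tends to $c\mu_+$ as $\Theta\to0$, so the leading term of Eq.~(\ref{Bound}) is sharp as well. Above the threshold, the growing doublets on $X$ are one real doublet, with $j=0$, and conjugate pairs with indices $\pm j$. Their number is odd, in agreement with Eq.~(\ref{Index}).

\begin{thebibliography}{99}

\bibitem{OvcEntropy} I.~V. Ovchinnikov, Introduction to supersymmetric theory of stochastics, Entropy 18 (2016) 108.

\bibitem{OvcDiVentra} I.~V. Ovchinnikov, M. Di Ventra, The supersymmetric origin of chaos and its hidden topological order, arXiv:2605.01622.

\bibitem{ParSour} G. Parisi, N. Sourlas, Supersymmetric field theories and stochastic differential equations, Nucl. Phys. B 206 (1982) 321.

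\bibitem{Source} I.~V. Ovchinnikov, On the topological nature of the butterfly effect, arXiv:2503.18124.

\bibitem{Torsten} I.~V. Ovchinnikov, T.~A. En{\ss}lin, Kinematic dynamo, supersymmetry breaking, and chaos, Phys. Rev. D 93 (2016) 085023.

\bibitem{AZRS} V.~I. Arnold, Ya.~B. Zeldovich, A.~A. Ruzmaikin, D.~D. Sokolov, A magnetic field in a stationary flow with stretching in Riemannian space, Sov. Phys. JETP 54 (1981) 1083.

\bibitem{CZSV} M. Coti Zelati, M. Sorella, D. Villringer, Smooth autonomous fast dynamo action on the three-torus, arXiv:2609.04153.

\bibitem{BEP} I. Benaroya, A. Enciso, D. Peralta-Salas, Generic Anosov flows are kinematic fast dynamos, arXiv:2612.37561.

\bibitem{Arnold82} V.~I. Arnold, Some remarks on the antidynamo theorem, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1982), no. 6, 50.

\bibitem{ArnoldKhesin} V.~I. Arnold, B.~A. Khesin, Topological Methods in Hydrodynamics, Springer, 1998, Ch. V.

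\bibitem{Manning} A. Manning, Topological entropy and the first homology group, in: Lecture Notes in Math. 468, Springer, 1975, p. 185.

\bibitem{Fried} D. Fried, Entropy and twisted cohomology, Topology 25 (1986) 455.

\bibitem{Kunita} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, 1990.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976, Chs. VII and IX.

\bibitem{ELL} K.~D. Elworthy, Y. Le Jan, X.-M. Li, On the Geometry of Diffusion Operators and Stochastic Flows, Lecture Notes in Math. 1720, Springer, 1999.

\bibitem{SW} S. Sethi, G.~A. Weiderpass, Supersymmetry and nonreciprocity, arXiv:2602.16824.

\bibitem{PiguetSorella} O. Piguet, S.~P. Sorella, Algebraic Renormalization, Springer, 1995.

\bibitem{Witten} E. Witten, Supersymmetry and Morse theory, J. Diff. Geom. 17 (1982) 661.

\bibitem{Novikov} S.~P. Novikov, The Hamiltonian formalism and a many-valued analogue of Morse theory, Russian Math. Surveys 37 (5) (1982) 1.

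\bibitem{Milnor} J. Milnor, Infinite cyclic coverings, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, p. 115.

\bibitem{Turaev} V. Turaev, Introduction to Combinatorial Torsions, Birkh\"auser, 2001.

\bibitem{CM} S.~E. Cappell, E.~Y. Miller, Complex valued analytic torsion for flat bundles and for holomorphic bundles with (1,1) connections, arXiv:0810.4833.

\bibitem{OvcIto} I.~V. Ovchinnikov, Chaos, Ito-Stratonovich dilemma, and topological supersymmetry, arXiv:2512.21539.

\bibitem{PalisSmale} J. Palis, S. Smale, Structural stability theorems, in: Proc. Sympos. Pure Math. 14, AMS, 1970, p. 223.

\bibitem{Vesentini} E. Vesentini, On the subharmonicity of the spectral radius, Boll. Un. Mat. Ital. (4) 1 (1968) 427.

\bibitem{Kurchan} J. Kurchan, Fluctuation theorem for stochastic dynamics, J. Phys. A 31 (1998) 3719.

\bibitem{LebowitzSpohn} J.~L. Lebowitz, H. Spohn, A Gallavotti-Cohen-type symmetry in the large deviation functional for stochastic dynamics, J. Stat. Phys. 95 (1999) 333.

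\bibitem{Liu} Y. Liu, Virtual homological spectral radii for automorphisms of surfaces, J. Amer. Math. Soc. 33 (2020) 1167, Theorem 1.2; arXiv:1710.05039.

\bibitem{RS} L. Rozansky, H. Saleur, Quantum field theory for the multi-variable Alexander-Conway polynomial, Nucl. Phys. B 376 (1992) 461.

\end{thebibliography}

\end{document}
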